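# A minimum-principle proof of the Ghoussoub–Pass decoupling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoussoub and Pass showed that a bounded monotone solution of $\Delta u=\nabla H(u)$ solves a decoupled system. Using multi-marginal optimal transport, they also showed that for an $H$-monotone solution of an orientable system, the sum of the decoupled potentials lies below $H$ everywhere. We prove the whole theorem by elementary calculus. The transport argument is replaced by checking the sign of one partial derivative at a minimum point.

## 1. The theorem

Let $H\in C^2(\mathbb R^m)$, and let $u=(u_1,\dots,u_m)$ be a classical solution of

$$\Delta u=\nabla H(u)\qquad\text{in }\mathbb R^N. \tag{S}$$

Write $x=(x',x_N)$. Subscripts on $H$, and later on $F$, denote partial derivatives. We use the following terms from [FG, GP].

- $u$ is *monotone* if each $\partial_Nu_i$ is nowhere zero.
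- $u$ is *$H$-monotone* if moreover $H_{ij}(u)\,\partial_Nu_i\,\partial_Nu_j<0$ for all $i\ne j$.
- $H$ is *orientable* on a set if there are constants $\theta_i$ such that $\theta_i\theta_jH_{ij}<0$ on that set for all $i\neq j$.
- The $u_i$ have *common level sets* if every level set of one component is a level set of each of the others.

Put $B(u)=\prod_i u_i(\mathbb R^N)$.

**Theorem** (Ghoussoub–Pass [GP, Theorem 3.2]). *Let $u$ be a bounded monotone solution of (S). There are functions $V_i:\mathbb R\times\mathbb R^{N-1}\to\mathbb R$ with the following properties.*

1. *For all $x\in\mathbb R^N$,*
$$\Delta u_i(x)=\frac{\partial V_i}{\partial p_i}(u_i(x),x')\quad(1\le i\le m),\qquad \sum_iV_i(u_i(x),x')=H(u(x)).$$
2. *If $u$ is $H$-monotone and $H$ is orientable on $B(u)$, then*
$$\sum_iV_i(p_i,x')\le H(p)\qquad\text{for all }p\in\mathbb R^m,\ x'\in\mathbb R^{N-1}.$$
3. *If the $u_i$ have common level sets, the $V_i$ can be chosen independent of $x'$, with 1 and 2 still valid.*

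**The hypothesis in part 2.** The statement in [GP] says only "$H$-monotone", and the definition there does not display the argument of $H_{ij}$. There are two readings.

- If the sign condition is imposed on $H_{ij}$ throughout $\mathbb R^m$, orientability is automatic, and the theorem above contains the printed statement.
- If it is imposed only along $u$, as above and in [FG], orientability is a separate assumption. It is announced in the abstract of [GP] and used in the proof there. Section 4 shows that part 2 is false without it.

We need orientability only on $B(u)$, and still obtain the inequality on all of $\mathbb R^m$.

## 2. Earlier work and what is new

The difficulty lies in part 2. The proof in [GP] pushes a probability measure forward to the curve $x_N\mapsto u(x',x_N)$. It shows that orientability is equivalent to compatibility of the cost $H$. It then applies the theorem of Carlier [C] and Pass [P1] to conclude that this measure is an optimal transport plan. Finally, it identifies the $V_i$ with maximizers of the Kantorovich dual problem.

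The optimality of monotone plans goes back to Lorentz's rearrangement inequality [L]. See [P2, §2.3.1] and [B] for later treatments. These results concern integrals, and passing from them to the pointwise inequality still takes a duality argument.

There are also more direct ways to obtain potentials.

- For $m=2$, the inequality follows from a classical double integration of $H_{12}$.
- Bartz, Bauschke and Wang [BBW] construct explicit potentials when the cost is a sum of functions of two variables.
- Griessler [G] obtains potentials non-constructively for cyclically monotone sets.
- On finite grids, Edmonds's greedy algorithm [E] and its extension by Bach [B] give explicit potentials. Bach calls this route cumbersome for continuous domains and uses transport there.

**What is new** is Step 2 below, which proves the inequality for every $m$ by looking at a minimum point of $H-\sum_iV_i$. It uses no measures, duality, rearrangement, cyclical monotonicity or induction. It is also shorter than a continuous version of the greedy argument, which would join a given point to the curve by a broken path and add up estimates along the pieces. Here one derivative is examined at one point. I know of no earlier use of this argument for the theorem.

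Step 1 is the construction of [GP]. The strict monotonicity of $H_i$ used in Step 2 is standard, and Pass uses it in [P2, §2.3.1] to verify a twist condition.

The proof also settles two points passed over in [GP]. Step 3 defines the potentials outside the ranges of the components. The proof of part 3 avoids the assertion that all vertical lines have the same image under $u$.

## 3. The proof

**Lemma.** *Let $J$ be an open interval, and let $\gamma\in C^1(J;\mathbb R^m)$ be bounded, with $\gamma_i'>0$ for every $i$. Put $I_i=\gamma_i(J)$ and $B=\prod_iI_i$. There are continuous functions $V_i:\mathbb R\to\mathbb R$, of class $C^1$ on $I_i$, such that*
$$F(p)=H(p)-\sum_iV_i(p_i)$$
*has the following properties.*

*(a) $F=0$ and $\nabla F=0$ on the curve $\gamma(J)$.*

*(b) If $H_{ij}<0$ on $B$ for all $i\ne j$, then $F\ge0$ on $\mathbb R^m$.*

**Proof.** *Step 1: the potentials.* On $I_i$, let $V_i$ be a primitive of $H_i\circ\gamma\circ\gamma_i^{-1}$. For $p\in B$ we then have

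$$F_i(p)=H_i(p)-H_i(\gamma(t_i)),\qquad\text{where } t_i=\gamma_i^{-1}(p_i). \tag{$*$}$$

Thus $\nabla F=0$ on the curve, so $F$ is constant on it. Adding this constant to $V_1$ gives (a).

*Step 2: under the hypothesis of (b), $F\ge0$ on $B$.* Every point of $B$ lies in a compact box $Q=\prod_j\gamma_j([a,b])$ with $[a,b]\subset J$. Let $p$ minimize $F$ on $Q$. Choose $i$ for which $t_i$ is largest, and put $q=\gamma(t_i)$. Then $q_i=p_i$, and $q_j\ge p_j$ for all $j$.

Suppose $p\ne q$. Since $H_i$ is strictly decreasing in each variable other than the $i$-th, $(*)$ gives

$$F_i(p)=H_i(p)-H_i(q)>0.$$

Also $t_i>t_j\ge a$ for some $j$. So decreasing $p_i$ slightly keeps the point in $Q$ and decreases $F$, a contradiction. Hence $p=q$ lies on the curve, and $\min_QF=0$.

*Step 3: extension to $\mathbb R$.* Each $V_i$ has bounded derivative, so it extends continuously to $\overline{I_i}$. For $d\ge0$ put

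$$\omega(d)=\max\{H(q)-H(q+dz):\ q\in\overline B,\ |z|_\infty\le1\}.$$

This function is continuous and nonnegative, and $\omega(0)=0$. Let $\pi_i(r)$ be the point of $\overline{I_i}$ nearest to $r$, and extend $V_i$ by

$$V_i(r)=V_i(\pi_i(r))-\omega(|r-\pi_i(r)|).$$

Given $p\in\mathbb R^m$, put $q_i=\pi_i(p_i)$. Under the hypothesis of (b), Step 2 and continuity give $\sum_iV_i(q_i)\le H(q)$. Therefore

$$\sum_iV_i(p_i)\le H(q)-\omega(|p-q|_\infty)\le H(p).\qquad\blacksquare$$

**Proof of the theorem.** Each $\partial_Nu_i$ has a constant sign $\sigma_i=\pm1$. Replacing $u_i$ by $\sigma_iu_i$ and $H(p)$ by $H(\sigma_1p_1,\dots,\sigma_mp_m)$, we may assume that every $\partial_Nu_i$ is positive. Under the hypotheses of part 2, each $H_{ij}$ with $i\neq j$ has constant sign on $B(u)$ and is negative at $u(0)$. It is therefore negative on $B(u)$.

For each $x'$, apply the lemma to $\gamma=u(x',\cdot)$, whose box $B$ lies in $B(u)$. Call the resulting potentials $V_i(\cdot,x')$. Since $H_i(u)=\Delta u_i$, statement (a) is part 1. Statement (b) is part 2.

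If the components have common level sets, then $u=\gamma\circ u_1$ for a single map $\gamma$ on the interval $J=u_1(\mathbb R^N)$. The open intervals $u_1(x',\mathbb R)$ have union $J$, and on each of them

$$\gamma=u(x',\cdot)\circ u_1(x',\cdot)^{-1}.$$

So $J$ is open, $\gamma$ is $C^1$, and $\gamma_i'>0$. Apply the lemma once to this curve. Its image is $u(\mathbb R^N)$ and its box is $B(u)$, so we obtain part 3. $\blacksquare$

The proof is now complete. The remaining sections are supplements.

## 4. Orientability cannot be omitted

Let $m=2$ and $W(r)=\frac14(1-r^2)^2$. Set

$$H(p)=W(p_1)+W(p_2)+h(p_1-p_2),\qquad h(s)=s\sin(\pi s).$$

This $H$ is smooth and bounded below. Since $h'(0)=0$, the pair $u_1=u_2=\tanh(x_N/\sqrt2)$ is a bounded monotone solution of (S). It is $H$-monotone, because $H_{12}(u)=-h''(0)=-2\pi$.

Let $V_1,V_2$ be any functions satisfying part 1, and fix $x'$. The decoupled equations force $V_i(\cdot,x')=W+c_i$ on $(-1,1)$. The identity along $u$ forces $c_1+c_2=0$. At $p=(\frac34,-\frac34)$ we get

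$$H(p)-V_1(p_1,x')-V_2(p_2,x')=h(\tfrac32)=-\tfrac32<0.$$

So the sign condition along the solution alone does not imply the inequality in part 2, for any choice of potentials.

It does imply the inequality in a neighbourhood of the curve $u(x',\mathbb R)$. Indeed, Step 2 uses $H_{ij}<0$ only on $Q$. By continuity, this holds when $[a,b]$ is a sufficiently short interval around any given parameter.

## 5. Further consequences of the argument

**Optimality follows from the lemma.** Assume the hypothesis of (b). A zero of $F$ in $B$ minimizes $F$ on some box $Q$, so by Step 2 it lies on the curve.

Let $\nu$ be a probability measure on $\gamma(J)$, and let $\tilde\nu$ have the same marginals. Then $\tilde\nu$ is concentrated on $B$, and

$$\int H\,d\tilde\nu-\int H\,d\nu=\int F\,d\tilde\nu\ge0.$$

Equality forces $\tilde\nu$ to be concentrated on the curve, where a measure is determined by its first marginal. Hence $\nu$ is the unique optimal plan. This recovers the transport result that [GP] uses as an input.

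**Non-strict signs.** Statement (b) remains true if only $H_{ij}\le0$ on $B$. On $B$, the function $F$ depends linearly on $H$. Apply Step 2 to $H-\varepsilon\sum_{i<j}p_ip_j$ and let $\varepsilon\downarrow0$. Step 3 is unchanged.

**Globally $C^1$ potentials.** If $H_{ij}<0$ on all of $\mathbb R^m$, Step 3 can be skipped. Prolong the curve at both ends by rays parallel to $(1,\dots,1)$. Steps 1 and 2 need only that the $\gamma_i$ are continuous, strictly increasing, and $C^1$ off a finite set. They therefore apply with $B=\mathbb R^m$ and give $V_i\in C^1(\mathbb R)$.

## 6. The theorem on finite cylinders

The only other theorem of [GP] is proved there by transport and a Pólya–Szegő inequality. The standard device of slicing is enough.

Let $\Omega\subset\mathbb R^{N-1}$ be a bounded domain, and let $a,b\in\mathbb R^m$. Let $\mathcal A$ be the class of $H$-monotone $C^1$ maps $v:\Omega\times[0,1]\to\mathbb R^m$ with $v(\cdot,0)=a$ and $v(\cdot,1)=b$. Put

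$$E(v)=\int_{\Omega\times[0,1]}\Big(\tfrac12|\nabla v|^2+H(v)\Big)\,dx.$$

**Proposition** ([GP, Theorem 4.1]). *Suppose $(b_i-a_i)(b_j-a_j)H_{ij}<0$ everywhere for $i\ne j$. Then any minimizer $u$ of $E$ in $\mathcal A$ depends only on $x_N$, and its components have common level sets.*

**Proof.** The map $a+x_N(b-a)$ belongs to $\mathcal A$, so $E(u)<\infty$. Each $u_i$ lies between $a_i$ and $b_i$, so $H(u)$ is bounded. For each $y\in\Omega$, the map $u^y(x)=u(y,x_N)$ also belongs to $\mathcal A$. By minimality and Fubini's theorem,

$$E(u)\le\frac1{|\Omega|}\int_\Omega E(u^y)\,dy=E(u)-\frac12\int_{\Omega\times[0,1]}|\nabla_{x'}u|^2\,dx.$$

Thus $\nabla_{x'}u=0$. Since $\Omega$ is connected, $u$ depends only on $x_N$. By strict monotonicity, the nonempty level sets of every $u_i$ are the slices $\Omega\times\{t\}$. $\blacksquare$
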